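\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,url}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MLTT}{\mathsf{MLTT}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\fst}{\mathsf{pr}_1}
\newcommand{\snd}{\mathsf{pr}_2}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}

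\title[Judgmental Initiality for Abstract Syntax]{Judgmental Initiality for Abstract Syntax:\\ Natural Numbers Do Not Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{initial semantics, abstract syntax, Martin-L\"of type theory, judgmental equality, inductive types}

\begin{abstract}
Initial Semantics equips the terms of a language with an iteration principle.
In a type theory with general inductive types, the equations of this principle hold by computation.
The \textsf{UniMath} library instead constructs syntax from the natural numbers, and obtains the equations only as provable identities.

We show that this loss is unavoidable in a predicative theory.
In Martin-L\"of type theory with natural numbers, identity types and a hierarchy of universes, no type with a binary operation has an iterator into its own universe whose equation holds judgmentally.
This remains true after adding arbitrary axioms, such as univalence or propositional resizing, and after adding truncations, quotients and pushouts.
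It applies to the terms of the untyped and the simply--typed lambda calculus, of \textsf{PCF}, and of natural deduction.

We determine exactly which finite many--sorted signatures can be implemented from the natural numbers with judgmental computation rules, and we show that binary trees suffice for all finitary signatures.
The proof of the main theorem unfolds a variable along a generic infinite path through a tree, and follows the unfolding with a computability predicate.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Initial Semantics} presents the terms of a language as an initial algebra.
The resulting iteration principle specifies maps out of the language, for instance translations.
Ahrens \cite{Ahr12} develops such a principle for simply--typed syntax with binding, in analogy with iteration on the natural numbers, and implements it with the inductive types of \textsf{Coq}.
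Its equations then hold by computation.

Later work turns the analogy into a reduction.
In the \textsf{UniMath} library the only primitive recursive type is $\N$, and the terms of a language are \emph{constructed} \cite{AMM19,AMM22}.
The equations of the iteration principle become theorems, which have to be invoked explicitly.
It is natural to ask whether a better construction would restore the computation rules.
We prove that no predicative construction does.

We explain the problem in Sec.~\ref{sec:informal}, discuss earlier work in Sec.~\ref{sec:related}, and state the results in Sec.~\ref{sec:summary}.

\subsection{Natural Numbers, Trees and Computation Rules}\label{sec:informal}

\subsubsection{Natural Numbers}
Given a type $P$, an element $p:P$ and a map $s:P\to P$, iteration yields a map $h:\N\to P$ with
\[ h\,0\equiv p \qquad\text{and}\qquad h\,(\Su\,n)\equiv s\,(h\,n)\enspace. \]
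Here $\equiv$ is judgmental equality, the equality that the type checker applies silently.
The second equation holds for a \emph{variable} $n$.
Other types inherit such equations from $\N$. A list, for example, can be stored as its length together with a tuple of that length.

\subsubsection{Trees}
Syntax has binary constructors, such as application.
For binary trees we would like to have, given $f:P\to P\to P$, a map $h$ with
\begin{equation}\label{eq:tree}
 h\,(\node\,l\,r)\equiv f\,(h\,l)\,(h\,r)
\end{equation}
for variables $l$ and $r$.
The obvious attempt stores with each tree $t$ a bound $n_t$ and recurses on the bound.
If $\node\,l\,r$ has the bound $\Su(n_l+n_r)$, then one step of recursion leaves a call on $l$ with the bound $n_l+n_r$.
The right side of Eq.~\eqref{eq:tree} calls $l$ with the bound $n_l$.
The two calls are provably equal, but their normal forms differ.

\subsubsection{Ruling Out All Attempts}
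The usual tools for independence do not show that every attempt fails.
Trees can be coded by numbers so that Eq.~\eqref{eq:tree} is provable, and so that it holds judgmentally on each concrete tree.
Hence neither proof--theoretic strength nor set--theoretic models detect the difference.
A direct inspection of normal forms is also difficult.
Types may be computed by recursion on numbers, so a recursion may be driven by the unfolding of a type, without a matching recursion on terms.

Our argument starts from a simple observation.
A number computed from $\node\,l\,r$ has only one predecessor.
If this predecessor mentions $r$, then a recursion on it cannot contribute to $h\,l$. If it mentions $l$, then it cannot contribute to $h\,r$.
We descend in the tree, and choose each direction so as to cut off one such recursion.
Along a suitable infinite path every recursion on $\N$ is eventually cut off.
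A computability argument then shows that \emph{every} term of type $P$ produces only boundedly many nested occurrences of $f$ along this path, contrary to Eq.~\eqref{eq:tree}.

\subsection{Related Work}\label{sec:related}

Ahrens, Matthes and M\"ortberg \cite{AMM19,AMM22} construct the syntax of untyped and simply--typed binding signatures in \textsf{UniMath} as colimits of $\omega$--chains.
Amato, Maggesi, Parton and Perini Brogi \cite{AMPP20} construct many--sorted term algebras from lists of symbols, so that closed terms evaluate.
In both approaches the recursion equations are propositional.
For coinductive types the situation is better.
They can be built from $\N$ \cite{ACS15}, and Rech \cite{Rec17} refines this construction so that corecursion computes judgmentally.

Starting from W--types instead of $\N$, Dybjer \cite{Dyb97} represents strictly positive inductive types in extensional type theory.
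Hugunin \cite{Hug21} does so in intensional type theory, with judgmental computation rules.
Our theorem shows that $\N$ cannot replace W--types in such a reduction, even for finitely branching types.

Impredicative encodings \cite{BB85,AFS18,BGW25} do satisfy Eq.~\eqref{eq:tree}.
Their limitations concern induction and destructors; see Parigot \cite{Par89}, Sp{\l}awski and Urzyczyn \cite{SU99}, and Jenkins and Stump \cite{JS21}.
We know of no earlier impossibility result for iteration in a predicative theory with $\N$ and universes.

The proof borrows three ideas.
That a primitive recursion is tied to a single argument is the theme of Colson's work on first--order algorithms \cite{Col91}.
Generic binary sequences have been combined with computability predicates by Coquand and Mannaa \cite{CM17}, to show that Markov's principle is unprovable.
Our predicate is a Kripke version of Martin-L\"of's \cite{ML75}, defined as an inductive relation in the manner of \cite{Har92}, and its treatment of neutral terms follows normalization proofs such as \cite{AOV18,Coq19}.
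What we add is a predicate under which a neutral term is judged by its \emph{future} instances, unless it mentions a subtree that has been left behind.

\subsection{Summary of the Paper}\label{sec:summary}

We work in Martin-L\"of type theory with $\N$ and a predicative hierarchy $\U_0,\U_1,\dots$, over an arbitrary context of axioms.

Our main theorem (Thm.~\ref{thm:main}) says that Eq.~\eqref{eq:tree} has no solution if the type of trees lies in $\U_i$ and $P$ is a variable of type $\U_i$.
We assume nothing else about the type of trees. It need not have a leaf, an induction principle or a uniqueness property.

It follows that no \emph{branching} signature can be implemented with a judgmental iteration principle (Cor.~\ref{cor:branching}).
For finite many--sorted signatures this is the only obstruction (Thm.~\ref{thm:classification}).
Once binary trees are added as a primitive, every finitary signature can be implemented, with judgmental rules for dependent elimination (Prop.~\ref{prop:trees}).

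Predicativity is essential.
Eq.~\eqref{eq:tree} becomes solvable if $P$ is confined to a lower universe, or if propositional resizing is added as a typing \emph{rule} instead of an axiom (Sec.~\ref{sec:sharp}).

\subsection{Synopsis}

Sec.~\ref{sec:tt} fixes the type theory and recalls its normalization theorem, the one external result used in the proof of the main theorem.
Sec.~\ref{sec:sig} defines signatures and their implementations, and gives the positive constructions.
Sec.~\ref{sec:main} proves the main theorem, and Sec.~\ref{sec:languages} applies it to languages and logics.
Sec.~\ref{sec:sharp} examines its hypotheses.
The last section lists what remains open.

\section{Type Theory \& Normal Forms}\label{sec:tt}

\begin{defi}[The Theory $\MLTT$]
By $\MLTT$ we mean intensional Martin-L\"of type theory with
\begin{itemize}
 \item a cumulative hierarchy of predicative universes $\U_0:\U_1:\cdots$,
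 \item $\Pi$--types and $\Sigma$--types, with judgmental $\beta$ and $\eta$, and
 \item the \emph{data types} $\mathbf 0$, $\mathbf 1$, $\mathbf 2$, $\N$ and $\Id_A(a,b)$, with their constructors, and with dependent eliminators into every universe that satisfy the usual computation rules.
\end{itemize}
We identify judgmentally equal terms.
\end{defi}

We regard each eliminator as a constant with a closed type, for example
\[ \ind_\N:\textstyle\prod_{C:\N\to\U_j} C\,0\to\bigl(\prod_{n:\N}C\,n\to C\,(\Su\,n)\bigr)\to\prod_{n:\N}C\,n\enspace. \]
Its last argument, which lies in the data type, is the \emph{scrutinee}.
The others are the \emph{side arguments}. For $\Id$ these include the ambient type and both endpoints.

\begin{rem}[Coproducts and Axioms]
The coproduct $A+B$ is definable as a $\Sigma$--type over $\mathbf 2$, with its judgmental computation rules.
We write $\inj_c$ for the injections into a finite coproduct.
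An \emph{axiom} is a variable of the context. We never assume that the context is consistent.
\end{rem}

\emph{Neutral forms} are generated by
\[ e\ ::=\ y\ \mid\ e\,u\ \mid\ \fst\,e\ \mid\ \snd\,e\ \mid\ \ind\,u_1\cdots u_m\,e\enspace, \]
where $y$ is a variable, called the \emph{head}, and $u,u_1,\dots,u_m$ are normal forms, called the \emph{arguments}.
A term is \emph{neutral} if it is equal to a neutral form.

\begin{fact}[Normalization]\label{fact:nf}
Every term of a given type has a unique $\eta$--long normal form.
\begin{enumerate}[(1)]
 \item At a $\Pi$--type it is an abstraction, and at a $\Sigma$--type a pair.
 \item At a data type it is a constructor applied to normal forms, or a neutral form. If it is $\refl$ at $\Id_A(a,b)$, then $a\equiv b$.
 \item At a universe it is a type former applied to normal forms, or a neutral form, and it does not depend on the universe.
 \item At a neutral type it is a neutral form.
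\end{enumerate}
Normal forms are preserved by weakening and by substituting variables for variables.
\end{fact}

This is standard; see \cite{GSB19,Coq19,AOV18,ALM24}.
We use its usual consequences.
Type formers are injective and disjoint.
The head of a neutral term is well defined, and its normal form contains the normal forms of its arguments.
A $\Pi$-- or $\Sigma$--type in $\U_j$ has its components in $\U_j$.
A variable declared in $\U_j$ lies in no lower universe, and $\U_j$ lies in $\U_m$ only if $j<m$.

\section{Signatures \& Implementations}\label{sec:sig}

\subsection{Signatures}

We describe languages by finitely branching inductive families. The index records the context and the sort of a term.

\begin{defi}[Signature]
A \emph{signature} over a context $\Gamma$ consists of a type $I$ of indices and finitely many \emph{constructors}.
Each constructor $c$ has a type $A_c$ of parameters, an \emph{arity} $n_c$, which is an external natural number, and maps
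\[ s_{c,1},\dots,s_{c,n_c},\ t_c\ :\ A_c\to I \]
which give the indices of its arguments and of its result.
\end{defi}

\begin{exa}[Trees and Lambda Terms]\label{ex:ulc}
The signature of \emph{binary trees} has $I=\mathbf 1$, a constructor $\leaf$ of arity $0$, and a constructor $\node$ of arity $2$.

For the untyped lambda calculus take $I=\N$, the number of free variables.
The variable constructor has arity $0$.
Abstraction has a parameter $n$, one argument of index $\Su\,n$, and result index $n$.
Application has a parameter $n$, two arguments of index $n$, and result index $n$.
\end{exa}

\begin{exa}[Typed Syntax]\label{ex:typed}
A typed signature in the sense of \cite{Ahr12}, with finitely many arities, gives a signature whose indices are pairs of a list of sorts and a sort.
The parameters of a constructor are the list and the sort variables of its arity. One further constructor, of arity $0$, provides the variables.
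\end{exa}

\begin{defi}[Linear and Branching Signatures]\label{def:branching}
A signature is \emph{linear} if all its arities are at most $1$.

An \emph{expression} of index $\iota$ is either a formal variable of index $\iota$, or has the form $c(a;e_1,\dots,e_{n_c})$, where $a:A_c$, $t_c\,a\equiv\iota$, and $e_j$ is an expression of index $s_{c,j}\,a$.
A signature is \emph{branching} if, over some extension of $\Gamma$, an expression of some index $\iota$ contains two distinct formal variables of the same index $\iota$.
\end{defi}

\subsection{Implementations}

Fix a level $i$ such that $I$ and all $A_c$ lie in $\U_i$. By cumulativity, $i$ may be as large as we like.
We suppress index arguments that can be inferred.

\begin{defi}[Implementation]\label{def:impl}
An \emph{implementation} at level $i$ consists of a family $X:I\to\U_i$, of terms
\[ c:\textstyle\prod_{a:A_c}X(s_{c,1}\,a)\to\cdots\to X(s_{c,n_c}\,a)\to X(t_c\,a)\enspace, \]
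and of an induction principle for every level $j$.
That is, given variables $C:\prod_\iota X\,\iota\to\U_j$ and
\[ m_c:\textstyle\prod_{a,\,x_1,\dots,x_{n_c}}C\,x_1\to\cdots\to C\,x_{n_c}\to C\,(c\,a\,x_1\cdots x_{n_c})\enspace, \]
there is a term $e:\prod_{\iota}\prod_{x:X\iota}C\,x$ such that, for variables $a$ and $\vec x$,
\[ e\,(c\,a\,\vec x)\equiv m_c\,a\,\vec x\,(e\,x_1)\cdots(e\,x_{n_c})\enspace. \]
A \emph{weak implementation} has, in place of the induction principles, only an iterator into $\U_i$.
That is, given variables $P:\U_i$ and $m_c:A_c\to P\to\cdots\to P$, there is a term $\iter:\prod_\iota X\,\iota\to P$ with
\[ \iter\,(c\,a\,\vec x)\equiv m_c\,a\,(\iter\,x_1)\cdots(\iter\,x_{n_c})\enspace. \]
\end{defi}

Every implementation is a weak one. Our positive results produce implementations, and our negative results exclude weak implementations.

\subsection{Constructions}

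The constructions of this section are of a familiar kind: a term is stored as a shape together with a decoration of that shape.

\begin{prop}\label{prop:linear}
Every linear signature has an implementation in $\MLTT$.
\end{prop}

\begin{proof}
Define $D:\N\to I\to\U_i$ by recursion:
\begin{align*}
 D\,0\,\iota&:=\textstyle\coprod_{n_c=0}\ \sum_{a:A_c}\Id(t_c\,a,\iota)\enspace,\\
 D\,(\Su\,k)\,\iota&:=\textstyle\coprod_{n_c=1}\ \sum_{a:A_c}D\,k\,(s_{c,1}\,a)\times\Id(t_c\,a,\iota)\enspace.
\end{align*}
Put $X\,\iota:=\sum_{k:\N}D\,k\,\iota$, with the constructors
\[ c\,a:=(0,\inj_c(a,\refl))\qquad\text{and}\qquad c\,a\,x:=\bigl(\Su(\fst\,x),\inj_c(a,\snd\,x,\refl)\bigr)\enspace. \]
Induction on $k$, case distinction and path induction give $E:\prod_{k,\iota}\prod_{z:D\,k\,\iota}C\,(k,z)$ with
\[ E\,0\,(\inj_c(a,\refl))\equiv m_c\,a\enspace,\qquad E\,(\Su\,k)\,(\inj_c(a,z,\refl))\equiv m_c\,a\,(k,z)\,(E\,k\,z)\enspace. \]
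Put $e\,x:=E\,(\fst\,x)\,(\snd\,x)$. The computation rules follow by $\eta$ for $\Sigma$.
\end{proof}

\begin{prop}\label{prop:trees}
In $\MLTT$ extended by an inductive type $\Tree:\U_0$ of binary trees, every signature has an implementation.
\end{prop}

\begin{proof}
Suppose first that all arities are at most $2$.
Repeat the previous proof with $\Tree$ in place of $\N$.
Let $D\,\leaf\,\iota$ be the type previously called $D\,0\,\iota$, and let $D\,(\node\,u\,v)\,\iota$ be the coproduct of the types
\begin{align*}
 &\textstyle\sum_{a:A_c}D\,u\,(s_{c,1}\,a)\times\Id(\leaf,v)\times\Id(t_c\,a,\iota)&&\text{for }n_c=1\enspace,\\
 &\textstyle\sum_{a:A_c}D\,u\,(s_{c,1}\,a)\times D\,v\,(s_{c,2}\,a)\times\Id(t_c\,a,\iota)&&\text{for }n_c=2\enspace.
\end{align*}
The constructors supply $\refl$ for every identity proof, so all path inductions compute.

It remains to split a constructor $c$ of arity $n\geq3$.
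Enlarge the index type to $I+A_c$, and replace $c$ by two constructors with parameter $a:A_c$.
The constructor $c''$ takes the last $n-1$ arguments of $c$, and has the new index $a$.
The constructor $c'$ takes the first argument of $c$ and an argument of the new index $a$, and has the index $t_c\,a$.
Given an implementation of the new signature, put $c\,a\,\vec x:=c'\,a\,x_1\,(c''\,a\,x_2\cdots x_n)$.
Extend a motive $C$ to a term $z$ of the new index $a$ by
\[ C\,z:=\textstyle\prod_{x_1}C\,x_1\to C\,(c'\,a\,x_1\,z)\enspace, \]
and use the methods
\[ m_{c'}\,a\,x_1\,z\,y_1\,q:=q\,x_1\,y_1\enspace,\qquad m_{c''}\,a\,x_2\cdots x_n\,y_2\cdots y_n:=\lambda x_1y_1.\,m_c\,a\,\vec x\,\vec y\enspace. \]
The computation rules for $c'$ and $c''$ compose to the rule for $c$.
Finitely many such steps make all arities at most $2$.
\end{proof}

\section{Stages \& Computability}\label{sec:main}

Let $\Gamma$ be a context and let $\Gamma\vdash T:\U_i$. Put
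\[ \Xi\ :=\ \Gamma,\ P:\U_i,\ f:P\to P\to P,\ p:P\enspace. \]
For terms $a,t:P$, we say that $a$ lies \emph{below} $t$ if $t\equiv f\,t_1\,t_2$ and, for some $j\in\{1,2\}$, either $a\equiv t_j$ or $a$ lies below $t_j$.

\begin{thm}\label{thm:main}
There are no terms $\Xi\vdash\node:T\to T\to T$ and $\Xi\vdash h:T\to P$ such that, for fresh variables $l,r:T$, both $h\,l$ and $h\,r$ lie below $h\,(\node\,l\,r)$.
In particular, the equation $h\,(\node\,l\,r)\equiv f\,(h\,l)\,(h\,r)$ has no solution.
\end{thm}

We fix an arbitrary term $\Xi\vdash\node:T\to T\to T$ for the rest of this section. The proof has five steps:
\begin{enumerate}[(1)]
 \item choose a path along which every recursion on a data type is cut off;
 \item define a computability predicate that looks ahead along this path;
 \item show how computability passes from one stage of the path to the next;
 \item show that all terms are computable, and that every element of $T$ is;
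 \item derive an infinite descent from the existence of $h$.
\end{enumerate}

The variables of $\Xi$ are called \emph{parameters}. The substitutions that move along the path leave them fixed.
A neutral term is \emph{inert} if its head is a parameter other than $P$ and $f$. It is \emph{stuck} if its head is not a parameter.
Substitutions that fix the parameters preserve inertness.
The only neutral terms that are neither inert nor stuck are $P$, $f$, $f\,a$ and $f\,a\,b$.

\subsection{A Generic Path}

We use two variables $x,d:T$. The variable $x$ stands for the subtree we descend into, and $d$ for the subtree we leave behind. Put
\[ N_{\mathsf L}:=\node\,x\,d\qquad\text{and}\qquad N_{\mathsf R}:=\node\,d\,x\enspace. \]
For $\delta\in\{\mathsf L,\mathsf R\}$, let $\Psi_\delta$ be the substitution that replaces both $x$ and $d$ by $N_\delta$.
A term over $\Xi,x,d$ is \emph{live} if its normal form contains $x$ and does not contain $d$.

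\begin{lem}[Generic Path]\label{lem:path}
There is a sequence $\delta_0,\delta_1,\dots$ in $\{\mathsf L,\mathsf R\}$ such that, for every $k$ and every term $t$ over $\Xi,x,d$, some term $\Psi_{\delta_m}\cdots\Psi_{\delta_{k+1}}\Psi_{\delta_k}t$ with $m\geq k$ is not live.
\end{lem}

\begin{proof}
For any term $u$, the terms $\Psi_{\mathsf L}u$ and $\Psi_{\mathsf R}u$ differ by exchanging $x$ and $d$.
So do their normal forms, and hence at most one of them is live.

There are countably many pairs $(k,t)$, where $t$ comes with its type. We treat them one after another.
Extend the finite sequence built so far in any way to a length $m\geq k$.
Then choose $\delta_m$ so that $\Psi_{\delta_m}u$ is not live, where $u:=\Psi_{\delta_{m-1}}\cdots\Psi_{\delta_k}t$.
\end{proof}

We fix such a sequence.

\begin{rem}
A simple path, such as the alternating one, would not do.
Take $T:=(\N\to\mathbf 2)\to\N$.
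Let $\node\,l\,r$ send a sequence $\alpha$ to the successor of $l\,\alpha'$ or of $r\,\alpha'$, according to $\alpha\,0$, where $\alpha'$ is the tail of $\alpha$.
If $\alpha$ is a closed term that computes a path, then $x\,\alpha$ stays live along that whole path.
\end{rem}

To reason under binders we need further variables, each with a prescribed future.

\begin{defi}[World]
A \emph{world} $w$ consists of a number $k$, its \emph{stage}, and, for every $m\geq k$,
\begin{itemize}
 \item a context $\Theta_m=(\Xi,\ x:T,\ \Delta_m,\ d:T)$, and
 \item a substitution $\Phi_m$, taking terms over $\Theta_m$ to terms over $\Theta_{m+1}$, which fixes the parameters and sends both $x$ and $d$ to $N_{\delta_m}$.
\end{itemize}
We require $\Delta_m$ to be empty for all but finitely many $m$.

A \emph{term at $w$} is a term over $\Theta_k$, and we write $\Phi$ for $\Phi_k$.
The world $w^+$ of stage $k+1$ is obtained by dropping $\Theta_k$ and $\Phi_k$.
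We write $w'\geq w$ if the two worlds have the same stage, each $\Delta'_m$ extends $\Delta_m$, and each $\Phi'_m$ agrees with $\Phi_m$ on the variables of $\Theta_m$.
\end{defi}

If $w'\geq w$, then terms at $w$ are also terms at $w'$, and $(w')^+\geq w^+$.

\begin{defi}[Purity]
A type or term at $w$ is \emph{pure} if $d$ does not occur in its normal form, and \emph{impure} otherwise.
\end{defi}

\begin{lem}\label{lem:pure}
\leavevmode
\begin{enumerate}[(1)]
 \item A type $A$ is pure if and only if $A\equiv A[x/d]$. A term $t$ of a pure type is pure if and only if $t\equiv t[x/d]$.
 \item If a neutral term is pure, then so are its type, its arguments, and their types.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because normal forms are unique and are preserved by the substitution $[x/d]$.
It implies that application, projection and instantiation of a type family preserve purity, when the types involved are pure.
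Part (2) follows by induction on the neutral form.
The arguments are pure because they occur in the normal form.
The head has a pure type, the eliminators have closed types, and every further type arises from these by substituting pure terms.
\end{proof}

Consider pairs $(w,t)$, where $t$ is a term at $w$ whose type is a data type. Put
\[ (w,\Su\,t)\succ(w,t)\enspace,\qquad\text{and}\qquad(w,t)\succ(w^+,\Phi t)\quad\text{if $t$ is stuck and pure.} \]

\begin{lem}\label{lem:wf}
There is no infinite $\succ$--descending sequence.
\end{lem}

\begin{proof}
Steps of the first kind shorten the normal form, so an infinite sequence would pass through infinitely many stages.
Choose one of these stages, $k$, such that $\Delta_m$ is empty for all $m\geq k$.
Then $\Phi_m=\Psi_{\delta_m}$ for $m\geq k$.
Let $e_m$ be the stuck pure term at which the sequence leaves stage $m$. Its head can only be $x$.
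The term $\Phi_me_m$ is $e_{m+1}$ under finitely many successors.
Hence every $\Psi_{\delta_m}\cdots\Psi_{\delta_k}e_k$ is $e_{m+1}$ under finitely many successors, and so is live.
This contradicts Lem.~\ref{lem:path}.
\end{proof}

\subsection{Computable Types}

We begin with the type $P$. The number $n$ below bounds the nesting of $f$ that a term can produce in the future.

\begin{defi}[Bounded Terms]\label{def:bounded}
The sets $G^n_w$ of terms of type $P$ at $w$ form the least family such that
\begin{itemize}
 \item inert terms and impure stuck terms lie in $G^n_w$;
 \item a pure stuck term $t$ lies in $G^n_w$ if $\Phi t\in G^n_{w^+}$;
 \item $f\,a\,b\in G^{n+1}_w$ if $a,b\in G^n_w$.
\end{itemize}
We put $G_w:=\bigcup_nG^n_w$.
\end{defi}

\begin{lem}\label{lem:bounded}
\leavevmode
\begin{enumerate}[(1)]
 \item $G^n_w\subseteq G^{n+1}_w$, and $G^n_w\subseteq G^n_{w'}$ for $w'\geq w$.
 \item If $t\in G^n_w$ is pure, then $\Phi t\in G^n_{w^+}$.
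 \item If $t\in G^n_w$ and $a$ lies below $t$, then $n\geq1$ and $a\in G^{n-1}_w$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are inductions on Def.~\ref{def:bounded}. For (2), note that $a$ and $b$ are pure if $f\,a\,b$ is.
Part (3) follows from (1), since only the last clause applies to a term $f\,a\,b$.
\end{proof}

Call a type \emph{small} if $i\geq1$ and it lies in $\U_{i-1}$.
Small types may be defined by tree recursion, as in Ex.~\ref{ex:church} below, so we shall not analyse them.

The next definition has two variants, one \emph{with} and one \emph{without} clause (P).
Lems.~\ref{lem:basic}, \ref{lem:transfer}, \ref{lem:elim} and \ref{lem:fund} hold for both.

\begin{defi}[Computable Type]\label{def:comp}
By recursion on $n\geq i$ we define a relation $w\Vdash_nA\downarrow R$ between a world $w$, a type $A$ at $w$, and a set $R$ of terms of type $A$ at $w$.
We write $w\Vdash_nA$ if it holds for some $R$.
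It is the least relation closed under the following clauses.
\begin{enumerate}
 \item[(T)] If $A$ is small, or a data type, or $\U_j$ with $j<i$, or inert, or stuck and impure, then $w\Vdash_nA\downarrow R$, where $R$ is the set of all terms of type $A$.
 \item[(U)] If $i\leq j<n$, then $w\Vdash_n\U_j\downarrow\{A:\U_j\mid w\Vdash_jA\}$.
 \item[(P)] $w\Vdash_nP\downarrow G_w$.
 \item[(N)] If $A$ is stuck and pure, and $w^+\Vdash_n\Phi A\downarrow R^+$, then
 \[ w\Vdash_nA\downarrow\{t\mid t\text{ is impure, or }\Phi t\in R^+\}\enspace. \]
 \item[($\Pi\Sigma$)] Suppose that $w'\Vdash_nA\downarrow R_{w'}$ for all $w'\geq w$, and that $w'\Vdash_nB[a]\downarrow R_{w',a}$ for all $w'\geq w$ and $a\in R_{w'}$. Then
 \begin{align*}
  &w\Vdash_n\textstyle\prod_{y:A}B\downarrow\{t\mid t\,a\in R_{w',a}\text{ for all }w'\geq w\text{ and }a\in R_{w'}\}\enspace,\\
  &w\Vdash_n\textstyle\sum_{y:A}B\downarrow\{t\mid\fst\,t\in R_w\text{ and }\snd\,t\in R_{w,\fst t}\}\enspace.
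 \end{align*}
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:basic}
Let $w\Vdash_nA\downarrow R$.
\begin{enumerate}[(1)]
 \item We have $w\Vdash_{n+1}A\downarrow R$.
 \item The set $R$ is determined by $w$ and $A$.
 \item If $w'\geq w$, then $w'\Vdash_nA\downarrow R'$ for some $R'\supseteq R$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) are inductions on $n$ and on the derivation.

For (2), we first show that any derivation for a small type yields the set of all terms.
Clauses (U) and (P) do not apply to small types.
In clause (N) the type $\Phi A$ is small, and in clause ($\Pi\Sigma$) the components are small, so the claim follows by induction.
A type that is not small falls under at most one clause, by Fact~\ref{fact:nf}, and the types in the premises of that clause are determined by it.
We conclude by induction on the derivation, using (1) to compare different levels.
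\end{proof}

We call $A$ \emph{computable at $w$} if $w\Vdash_nA\downarrow R$ for some $n$.
We then write $\sem A_w$ for $R$ and call its elements \emph{computable}.
If a $\Pi$-- or $\Sigma$--type is computable, then the premises of ($\Pi\Sigma$) hold and describe its computable terms.
This is also true when the type is small.
Every element of $\sem{\U_j}_w$ is a computable type; for $j<i$ this is clause (T).

\subsection{Passing Between Stages}

\begin{lem}[Transfer]\label{lem:transfer}
Let $w\Vdash_nA$.
\begin{enumerate}[(a)]
 \item Inert terms and impure stuck terms of type $A$ lie in $\sem A_w$.
\end{enumerate}
If moreover $A$ is pure, then:
\begin{enumerate}[(a)]
 \setcounter{enumi}{1}
 \item $w^+\Vdash_n\Phi A$;
 \item if $t\in\sem A_w$ is pure, then $\Phi t\in\sem{\Phi A}_{w^+}$;
 \item if $t:A$ is stuck and pure, and $\Phi t\in\sem{\Phi A}_{w^+}$, then $t\in\sem A_w$.
\end{enumerate}
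\end{lem}

\begin{proof}
We prove the four claims together, by induction on $n$ and then on the derivation of $w\Vdash_nA$.

\emph{Clause} (T).
If $A$ is pure, then it is small, a data type, a universe below $\U_i$, or inert, and $\Phi A$ is of the same kind.
All terms are computable at both types, so there is nothing more to prove.

\emph{Clause} (U), with $A=\U_j$.
Claim (a) is clause (T) at level $j$, and claim (b) is clause (U).
Claim (c) is claim (b) at level $j<n$.
Claim (d) is clause (N) at level $j$.

\emph{Clause} (P).
Claims (a) and (d) are part of Def.~\ref{def:bounded}.
Claim (b) is clause (P), and claim (c) is Lem.~\ref{lem:bounded}\,(2).

\emph{Clause} (N).
Claims (b), (c) and (d) hold by definition, and so does (a) for impure terms.
If $t$ is inert, then $\Phi t$ is inert, and hence computable by the induction hypothesis. So $t$ is computable.

\emph{Clause} ($\Pi\Sigma$), for a type $\prod_{y:A}B$ or $\sum_{y:A}B$.
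For (a), applications and projections of an inert term are inert, and those of an impure stuck term are stuck and impure. So the induction hypothesis applies to them.

Now let the type be pure, so that $A$ and $B$ are pure.
For (b), let $v\geq w^+$.
Prefixing the first context and substitution of $w$ to $v$ gives a world $w_1\geq w$ with $w_1^+=v$.
By (b) for $A$ at $w_1$, we have $v\Vdash_n\Phi A$.
Next let $a\in\sem{\Phi A}_v$.
Since $A$ is pure, we may form a world $w_2\geq w_1$ by adding a fresh variable $y:A$ at the first stage and setting $\Phi y:=a$.
Again $w_2^+=v$.
The variable $y$ is stuck and pure, so $y\in\sem A_{w_2}$ by (d) for $A$ at $w_2$.
Thus one of the premises is $w_2\Vdash_nB[y]$.
This type is pure, so (b) gives $v\Vdash_n(\Phi B)[a]$.
We have established the premises of ($\Pi\Sigma$) at $w^+$, which proves (b).

For (c) at a $\Pi$--type, let $t$ be pure and computable, and take $v$, $a$ and $w_2$ as before.
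The term $t\,y$ is pure and lies in $\sem{B[y]}_{w_2}$.
By (c) for $B[y]$, its image $(\Phi t)\,a$ lies in $\sem{(\Phi B)[a]}_v$, as required.

For (d) at a $\Pi$--type, let $w'\geq w$ and $a\in\sem A_{w'}$.
If $a$ is impure, then $t\,a$ is stuck and impure, hence computable by (a).
If $a$ is pure, then $\Phi'a$ is computable at $(w')^+$ by (c).
As $(w')^+\geq w^+$ and $\Phi t$ is computable, so is $\Phi'(t\,a)=(\Phi t)(\Phi'a)$.
The term $t\,a$ is stuck and pure, and its type $B[a]$ is pure. By (d) for $B[a]$ it is computable.

For (c) and (d) at a $\Sigma$--type, apply the same claim first to $\fst\,t$ at the type $A$, and then to $\snd\,t$ at the pure type $B[\fst\,t]$.
\end{proof}

\subsection{The Fundamental Lemma}

\begin{lem}[Eliminators]\label{lem:elim}
Let $\ind$ be the eliminator of a data type.
Let $\vec u$ be side arguments at $w$ which have computable types and are themselves computable.
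Then $\ind\,\vec u\,t$ is computable for every scrutinee $t$ at $w$.
\end{lem}

\begin{proof}
The type of $\ind\,\vec u\,t$ is computable, because the motive is computable and every term of a data type is computable.
We use well--founded induction on $(w,t)$, by Lem.~\ref{lem:wf}, for all $\vec u$ simultaneously.

If $t$ is a constructor other than $\Su$, then $\ind\,\vec u\,t$ is equal to one of the side arguments.
If $t\equiv\Su\,t'$, then it is equal to $s\,t'\,(\ind\,\vec u\,t')$, where $s$ is a side argument. This term is computable by the induction hypothesis.

Otherwise $t$ is neutral.
Its head is neither $P$ nor $f$, since its type is a data type.
So $\ind\,\vec u\,t$ is inert or stuck.
If it is inert or impure, we apply Lem.~\ref{lem:transfer}\,(a).
Suppose that it is stuck and pure.
By Lem.~\ref{lem:pure}, its type is pure, and so are $t$, the terms $\vec u$, and their types.
By Lem.~\ref{lem:transfer}\,(b) and (c), the side arguments $\Phi\vec u$ satisfy the hypothesis of the lemma at $w^+$.
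Since $(w,t)\succ(w^+,\Phi t)$, the term $\ind\,(\Phi\vec u)\,(\Phi t)$ is computable at $w^+$.
We conclude by Lem.~\ref{lem:transfer}\,(d).
\end{proof}

Let $\Theta$ be any context, and let $\rho$ be a substitution of terms at $w$ for the variables of $\Theta$.
We call $\rho$ \emph{computable} if, for every $y:A$ in $\Theta$, the type $A[\rho]$ is computable and $\rho(y)\in\sem{A[\rho]}_w$.

\begin{lem}[Fundamental Lemma]\label{lem:fund}
If $\Theta\vdash t:A$ and $\rho$ is computable at $w$, then $A[\rho]$ is computable at $w$ and $t[\rho]\in\sem{A[\rho]}_w$.
\end{lem}

\begin{proof}
We use induction on the typing derivation, for all $w$ and $\rho$, in a presentation whose rules have the formation of all types involved among their premises.
The variable rule holds by hypothesis.
The conversion rule is trivial, since we identify equal terms.

The formation rules for $\U_j$ with $j<i$ need no proof, because all elements of such a universe are computable.
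Let $j\geq i$.
Data types lie in $\sem{\U_j}_w$ by (T), and lower universes by (T) or (U).
For $\Pi$-- and $\Sigma$--types, the substitution $\rho$ remains computable at every $w'\geq w$ by Lem.~\ref{lem:basic}\,(3), and can be extended by any computable $a$.
The induction hypothesis therefore provides the premises of ($\Pi\Sigma$).
Cumulativity from $\U_{i-1}$ to $\U_i$ is clause (T), and above $\U_i$ it is Lem.~\ref{lem:basic}\,(1).

Abstraction, application, pairs and projections follow from the description of the computable terms in ($\Pi\Sigma$) and the $\beta$--rules.
The constructors of data types are computable since all terms of a data type are.
The eliminators are computable by Lem.~\ref{lem:elim}.
\end{proof}

The next lemma is where we use that $T$ lies in $\U_i$ and does not depend on $P$.

\begin{lem}\label{lem:total}
In the variant with clause \textup{(P)}, at every world, the inclusion of $\Xi$ is a computable substitution, the type $T$ is computable, and all terms of type $T$ are computable.
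\end{lem}

\begin{proof}
The inclusion of $\Gamma$ is computable in both variants, by induction on the length of $\Gamma$.
Indeed, the type of each variable is computable by Lem.~\ref{lem:fund}, and the variable is inert, so Lem.~\ref{lem:transfer}\,(a) applies.
In the variant with (P), the parameter $P$ lies in $\sem{\U_i}_w$ by that clause.
The parameter $f$ is computable by Def.~\ref{def:bounded} and Lem.~\ref{lem:bounded}\,(1), and $p$ is inert.

Now apply Lem.~\ref{lem:fund} to $\Gamma\vdash T:\U_i$ in the variant \emph{without} (P).
This gives a derivation of $w\Vdash_iT$.
Clause (U) is not available at level $i$, so the derivation uses only (T), (N) and ($\Pi\Sigma$).
By induction, every type occurring in it is assigned the set of all its terms.
It is also a derivation in the variant with (P).
\end{proof}

\subsection{Non--Definability}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
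Suppose that $h$ exists.
Let $w_k$ be the world of stage $k$ in which all $\Delta_m$ are empty, so that $w_k^+=w_{k+1}$.
By Lem.~\ref{lem:total}, the inclusion of $\Xi,x:T$ is computable at $w_0$.
By Lem.~\ref{lem:fund}, we have $h\,x\in G^n_{w_0}$ for some $n$.

Suppose that $h\,x\in G^n_{w_k}$.
This term is pure, so $h\,N_{\delta_k}\in G^n_{w_{k+1}}$ by Lem.~\ref{lem:bounded}\,(2).
By the hypothesis on $h$, the term $h\,x$ lies below both $h\,N_{\mathsf L}$ and $h\,N_{\mathsf R}$.
Lem.~\ref{lem:bounded}\,(3) gives $n\geq1$ and $h\,x\in G^{n-1}_{w_{k+1}}$.
This step can be repeated indefinitely, which is absurd.
\end{proof}

\section{Languages and Logics}\label{sec:languages}

\subsection{Branching Signatures}

\begin{cor}\label{cor:branching}
A branching signature has no weak implementation in $\MLTT$, at any level and over any context.
\end{cor}

\begin{proof}
Let $X$ be a weak implementation at level $i$.
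Take an expression of index $\iota$ with two distinct formal variables $l$ and $r$ of index $\iota$.
Extend the context as in Def.~\ref{def:branching}, and further by a variable of type $X\,\iota'$ for each remaining formal variable, where $\iota'$ is its index.
Put $T:=X\,\iota$, and let $\node\,l\,r$ be the value of the expression in $X$.

Let $h$ be the iterator at the index $\iota$, for the methods
\[ m_c\,a\,y_1\cdots y_{n_c}:=f\,y_1\,(f\,y_2\,(\cdots(f\,y_{n_c}\,p)\cdots))\enspace, \]
where the right side is $p$ if $n_c=0$.
Each $y_j$ lies below this term.
By the computation rules, both $h\,l$ and $h\,r$ lie below $h\,(\node\,l\,r)$.
This contradicts Thm.~\ref{thm:main}.
\end{proof}

\begin{exa}[Exs.~\ref{ex:ulc} and \ref{ex:typed} continued]
The languages considered in \cite{Ahr12} all have branching signatures.
For the untyped lambda calculus, take the expression $\mathsf{app}(l,r)$.
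For the simply--typed lambda calculus and for \textsf{PCF}, take $\mathsf{app}(\mathsf{app}(g,l),r)$, where $l$ and $r$ have a sort $\sigma$, and $g$ has the sort $\sigma\Rightarrow\sigma\Rightarrow\sigma$.
For proofs in classical or intuitionistic propositional logic, take $\wedge_{\mathrm{E1}}(\wedge_{\mathrm I}(l,r))$.
Already the signatures of the sorts are branching, because of the binary constructor $\Rightarrow$.
\end{exa}

Since Cor.~\ref{cor:branching} allows any context, it is unaffected by function extensionality, univalence, excluded middle, choice, or the propositional resizing axiom.
It is also unaffected by postulating inductive types with propositional computation rules.
Because the context may even be inconsistent, the result extends to some type formers that have judgmental rules of their own.

\begin{cor}
Extend $\MLTT$ by propositional truncations, set quotients and pushouts, whose eliminators compute judgmentally on point constructors and propositionally on paths, as in \cite{UF13}.
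A branching signature has no weak implementation in the extended theory.
\end{cor}

\begin{proof}
Interpret the extended theory in $\MLTT$ with an additional variable of type $\mathbf 0$.
The truncation and the quotients of $A$ are interpreted as $A$, and a pushout of $A$ and $B$ as $A+B$.
The eliminators discard their hypotheses about paths.
The path constructors and their computation rules are obtained from the element of $\mathbf 0$.
This interpretation preserves universes, the type formers of $\MLTT$, and judgmental equalities.
So it preserves branching signatures and weak implementations, and Cor.~\ref{cor:branching} applies.
\end{proof}

\subsection{Algebraic Signatures}

A \emph{finite many--sorted signature} has finitely many sorts, and finitely many constructors $c:s_1\times\dots\times s_n\to s$.
It is a signature in our sense, with a finite index type and trivial parameters.
Let $\leq$ be the least preorder on the sorts such that $s_j\leq s$ for every such constructor.
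Call two sorts \emph{mutually recursive} if each is $\leq$ the other.

\begin{thm}[Classification]\label{thm:classification}
For a finite many--sorted signature, the following are equivalent.
\begin{enumerate}[(1)]
 \item It has an implementation in $\MLTT$, at level $0$ and without axioms.
 \item It has a weak implementation in $\MLTT$, at some level and over some context.
 \item Every constructor has at most one argument whose sort is mutually recursive with the sort of its result.
\end{enumerate}
In particular, a finite one--sorted signature has an implementation if and only if it is linear.
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Suppose that (3) fails for a constructor with result sort $s$.
Two of its arguments have sorts $s',s''\geq s$.
So there are expressions of sorts $s'$ and $s''$ that contain formal variables $l$ and $r$ of sort $s$, respectively.
Applying the constructor to these expressions, and to fresh formal variables elsewhere, shows that the signature is branching.
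By Cor.~\ref{cor:branching}, (2) fails.

Suppose that (3) holds.
We treat the classes of mutually recursive sorts in an order compatible with $\leq$.
For each class, regard the arguments that belong to earlier classes as parameters.
This gives a linear signature indexed by the class, which Prop.~\ref{prop:linear} implements.
Given motives and methods for all sorts, define the eliminators in the same order.
Where a method asks for the result on an argument from an earlier class, use the eliminator of that class.
Finally, assemble the families and the eliminators by case distinction on the sort.
This case distinction computes on every sort, so the rules of Def.~\ref{def:impl} hold.
\end{proof}

\section{Universes and Resizing}\label{sec:sharp}

Thm.~\ref{thm:main} places $P$ in the same universe as $T$. By cumulativity it also excludes iteration into higher universes.
Lower universes are different.

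\begin{exa}[Church Encoding]\label{ex:church}
The type $\prod_{Y:\U_j}Y\to(Y\to Y\to Y)\to Y$ lies in $\U_{j+1}$.
With its usual constructors \cite{BB85}, it has an iterator into $\U_j$ that satisfies both equations judgmentally.
So a type of binary trees in $\U_i$ with judgmental iteration into $\U_j$ exists if and only if $j<i$.
\end{exa}

Voevodsky \cite{Voe11} proposed a \emph{resizing rule}: a type in any universe which is provably a proposition belongs to $\U_0$.
The corresponding axiom, which only provides an equivalent type in $\U_0$, is covered by Cor.~\ref{cor:branching}.
The rule is not, as the following construction shows. It is in the spirit of \cite{Rec17,AFS18}.

\begin{prop}\label{prop:resizing}
Extend $\MLTT$ by the resizing rule and function extensionality.
Let $T_0:\U_0$ have constructors $\leaf_0$ and $\node_0$, and iterators $\iter_0$ into all universes whose equations hold propositionally.
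Then there is a type of binary trees in $\U_0$ with iterators into all universes whose equations hold judgmentally.
\end{prop}

\begin{proof}
For $t:T_0$, put
\[ W\,t:=\textstyle\prod_{Q:T_0\to\U_0}\bigl(\prod_s\mathsf{isProp}(Q\,s)\bigr)\to Q\,\leaf_0\to\bigl(\prod_{l,r}Q\,l\to Q\,r\to Q\,(\node_0\,l\,r)\bigr)\to Q\,t\enspace. \]
This is a proposition, and hence lies in $\U_0$. Let $T:=\sum_{t:T_0}W\,t$, with
\begin{align*}
 \leaf&:=(\leaf_0,\ \lambda Q\,\pi\,q\,g.\ q)\enspace,\\
 \node\,(l,a)\,(r,b)&:=\bigl(\node_0\,l\,r,\ \lambda Q\,\pi\,q\,g.\ g\,l\,r\,(a\,Q\,\pi\,q\,g)\,(b\,Q\,\pi\,q\,g)\bigr)\enspace.
\end{align*}
Given $P$, $p$ and $f$, put $Q\,t:=\sum_{y:P}\Id(\iter_0\,t,y)$.
This type is contractible, so there is a proof $\pi$ that $Q$ is a family of propositions, and $Q\,t$ lies in $\U_0$.
The equations of $\iter_0$ provide terms $q$ and $g$ of the types required above, with
\[ \fst\,q\equiv p\qquad\text{and}\qquad\fst\,(g\,l\,r\,u\,v)\equiv f\,(\fst\,u)\,(\fst\,v)\enspace. \]
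Then $h\,(t,a):=\fst\,(a\,Q\,\pi\,q\,g)$ satisfies $h\,\leaf\equiv p$ and Eq.~\eqref{eq:tree}.
\end{proof}

\section{Future Work}

Within predicative type theory, the judgmental iteration principle of abstract syntax cannot be obtained from that of the natural numbers, and one further primitive type is enough to supply it.
Two questions remain open.

Prop.~\ref{prop:resizing} yields iteration only.
We do not know whether the resizing rule also yields dependent elimination with judgmental computation rules.

Our proof treats univalence and function extensionality as constants without computation rules.
It does not cover cubical type theory, in which they compute, or theories with definitional proof irrelevance.
Some restriction on judgmental equality is necessary, since equality reflection turns every propositional construction into an implementation.
It would be useful to know which of the decidable extensions of judgmental equality preserve Thm.~\ref{thm:main}.

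\end{document}
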